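\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{bm}
\usepackage{slashed}

\begin{document}

\title{Inclusive quarkonium production and a breakdown of NRQCD factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
I show, by a calculation for weakly coupled quarkonium, that the NRQCD
factorization formula for inclusive production is incomplete. It omits a
long-distance interference between color-singlet and color-octet amplitudes.
For $P$-wave states this term is of leading order in $v$ and of leading power
in $p_T$. I compute it for gluon fragmentation into $\chi_{QJ}$, and I show
that it makes the color-octet matrix element depend on the direction of its
Wilson line.
\end{abstract}

\maketitle

\section{NRQCD factorization}

The production of a quarkonium $H$ involves widely separated times. A
$Q\overline Q$ pair is created in a time $1/m$, where $m$ is the heavy-quark
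mass. It binds in a time $1/(mv^2)$, where $v$ is the heavy-quark velocity in
the rest frame of $H$. Bodwin, Braaten, and Lepage \cite{BBL} proposed that
Nonrelativistic QCD (NRQCD) separates the two stages in an inclusive cross
section:
\begin{equation}
d\sigma(H)=\sum_n F_n\,\langle 0|{\cal O}_n^H|0\rangle .
\label{fact}
\end{equation}
The coefficients $F_n$ depend on the process, but not on the state $H$ or on
any physical scale far below $m$. The matrix elements contain the low scales
and do not depend on the process. Each operator ${\cal O}_n^H$ creates and
annihilates the pair in the same color representation. In the octet case,
\begin{equation}
{\cal O}_n^H=\chi^\dagger\kappa_nT^a\psi\,\Phi_\ell^{\dagger ab}\,
a_H^\dagger a_H\,\Phi_\ell^{bc}\,\psi^\dagger\kappa'_nT^c\chi .
\label{octet-op}
\end{equation}
Here $\psi$ and $\chi$ are the heavy Pauli fields, $\kappa_n$ and $\kappa_n'$
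select the spin and orbital state, and $a_H^\dagger$ creates the quarkonium.
The adjoint Wilson line $\Phi_\ell$ runs along a lightlike direction $\ell$.
Nayak, Qiu, and Sterman introduced it to make the operator gauge invariant
\cite{NQS1,NQS2}. Universality requires that the matrix element not depend on
$\ell$.

In the review of Ref.~\cite{Bodwin}, Eq.~(\ref{fact}) is presented as a
prediction of QCD for $m,p_T\gg\Lambda_{\rm QCD}$ whose detailed proof was
still missing. To my knowledge, it has since been neither proved nor refuted
for a single quarkonium accompanied by light partons \cite{BCEKL,review}. In
this paper I give a counterexample.

At leading power in $p_T$, the cross section is a convolution of partonic
cross sections with fragmentation functions \cite{CS,NQS2}. For a spin-triplet
$P$-wave state $\chi_{QJ}$ with momentum fraction $z$, Eq.~(\ref{fact}) asserts
that, at leading order in $v$,
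\begin{equation}
D_{g\to\chi_{QJ}}(z,\mu)=d_1^J(z)\,\langle{\cal O}({}^3P_J^{[1]})\rangle
+d_8(z,\mu)\,\langle{\cal O}({}^3S_1^{[8]})\rangle .
\label{frag-fact}
\end{equation}
I test this in the limit of very large $m$, in which $v\sim\alpha_s$,
$mv^2\gg\Lambda_{\rm QCD}$, and both sides can be calculated.

To identify long-distance contributions unambiguously, I give one light
quark $q$ a mass $m_q\sim mv^2$. Short-distance coefficients can depend on
$m_q$ only through powers of $m_q/m$. For any quantity $X$, let
$\delta X=X(m_q)-X(0)$, at fixed short-distance heavy-quark mass and fixed
$\overline{\rm MS}$ coupling. The main result is that, for $0<z<1$,
\begin{equation}
\delta D_{g\to\chi_{QJ}}(z,\mu)=
d_8(z,\mu)\,\delta\langle{\cal O}({}^3S_1^{[8]})\rangle
+\frac{T_F\alpha_s^4}{4\pi}\,\frac{|R'(0)|^2}{m^5}\,
G_J(z)\,\bigl[\phi_H(m_q)-1\bigr],
\label{main}
\end{equation}
up to terms with more powers of $\alpha_s$, possibly multiplied by powers of
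$\ln\alpha_s$. Here $T_F=1/2$ and $R$ is the radial wave function. The function
$\phi_H$, given in Eq.~(\ref{phi}), goes from 1 to 0 as $m_q/(mv^2)$ goes from
0 to $\infty$. The functions $G_J$, given in Eq.~(\ref{G}), are not linear
combinations of $d_1^J$ and $d_8$. The last term of Eq.~(\ref{main}) therefore
contradicts Eq.~(\ref{frag-fact}). The interference that produces it is also
present for massless quarks.

The derivation uses standard tools of perturbative QCD: the expansion by
regions \cite{BS}, weakly coupled potential NRQCD (pNRQCD) \cite{PS,BPSV}, the
eikonal coupling of soft gluons to jets \cite{BPS}, and unitarity.

\section{Some successes and known limits of NRQCD factorization}

\subsection{Tests at two loops}

Factorization into fragmentation functions has been extended to the first
subleading power of $m^2/p_T^2$ \cite{KMQS,FLMR}. The open step is the one from
fragmentation functions to NRQCD matrix elements. Nayak, Qiu, and Sterman
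showed that the two-loop infrared poles for the transition of an $S$-wave octet
pair to a singlet are independent of $\ell$ \cite{NQS1,NQS2,NQS3}. They also
warned that new nonlocal operators might be needed at higher orders. The
two-loop result was confirmed covariantly in Ref.~\cite{BCEKL}. Zhang, Meng,
Ma, and Chao verified that the poles of gluon fragmentation into ${}^3P_J$
pairs factorize through order $\alpha_s^3$ \cite{ZMMC}. In related work, the
matrix elements have been reduced to wave functions and gluonic correlators,
with Eq.~(\ref{fact}) as the starting point \cite{BCV,CV}.

The two-loop tests replace $H$ with a free pair and examine poles. The term
found here is finite, and it vanishes for a free pair. It does not conflict
with those calculations.

\subsection{Color transfer}

Soft gluons are known to spoil Eq.~(\ref{fact}) when additional heavy quarks
are produced \cite{transfer,HKW}. The closest case is the color transfer of
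Ref.~\cite{transfer}, in which the dipole moment of the pair couples to the
field of a massive spectator. The resulting poles vanish when the spectator is
lightlike. Beneke and Vernazza calculated the one-gluon transition from an
octet pair to a Coulombic $P$-wave state in exclusive $B$ decays \cite{BV}.
Hoyer and Peign\'e proposed a model in which the pair rescatters from an
assumed comoving color field \cite{HP}.

I take the dipole coupling to spectators from Ref.~\cite{transfer} and the use
of the Coulomb limit from Ref.~\cite{BV}. What is new is that, once vacuum
polarization and binding are both included, lightlike spectators have an effect
that survives the inclusive sum.

\section{Singlet-octet interference}

\subsection{Production of a Coulombic state}

I work in the rest frame of $H$, with $D_\mu=\partial_\mu+igA_\mu$. Let $\bm r$
and $\bm q$ be the relative coordinate and momentum of the pair. The normalized
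color states are $\delta_{ij}/\sqrt{N_c}$ and $\sqrt2\,T^a_{ij}$. In pNRQCD
they evolve with the Hamiltonians
\begin{equation}
h_1=\frac{\bm q^2}{m}-\frac{C_F\alpha_s}{r},\qquad
h_8=\frac{\bm q^2}{m}+\frac{\alpha_s}{2N_cr},
\end{equation}
and they are coupled by the dipole interaction
$-\bm r\cdot g\bm E^a/\sqrt{2N_c}$ \cite{PS,BPSV}. The chromoelectric field
$\bm E^a$ is ultrasoft, that is, its momenta are of order $mv^2$. The state $H$
is an eigenstate of $h_1$ with energy $E_H<0$.

The hard process creates the pair at the origin, together with energetic light
partons. These have directions $\ell_j=(1,\hat{\bm\ell}_j)$ and color
generators ${\bf T}_j^a$. The hard singlet and octet amplitudes are
\begin{equation}
{\cal M}_1(\bm q)=M_1+q^iM_1^i+\dots,\qquad
{\cal M}_8^a(\bm q)=M_8^a+q^iM_8^{a,i}+\dots .
\end{equation}
They are vectors in the color space of the light partons, and they act as
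initial wave functions for the pair. Ultrasoft gluons couple to the light
partons through
\begin{equation}
W=\prod_jP\exp\Bigl[-ig\,{\bf T}_j^a\int_0^\infty ds\,
\ell_j\cdot A^a(s\ell_j)\Bigr].
\end{equation}
To first order in the dipole interaction, the amplitude to produce $H$ and an
ultrasoft state $X$ is
\begin{equation}
{\cal A}_X=\langle X|\,T\Bigl\{W\Bigl[\langle H|{\cal M}_1\rangle
+\frac{i}{\sqrt{2N_c}}\int_0^\infty dt\;gE^{a,i}(t)\,\Phi^{ab}(t,0)\,
\langle H|r^ie^{-i(h_8-E_H)t}|{\cal M}_8^b\rangle\Bigr]\Bigr\}|0\rangle ,
\label{amp}
\end{equation}
where $\Phi(t,0)$ is the adjoint Wilson line along the time axis.

For a $P$-wave state, the first term involves $M_1^i$ and the second involves
$M_8^a$. They are of the same order in $v$, because $q/m\sim v$ and
$rEt\sim v$. A second dipole vertex, magnetic couplings, recoil, and higher
powers of $\bm q$ are suppressed by $v^2$.

\subsection{Dependence on the light-quark mass}
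\label{sec:regions}

I now list the contributions to a $P$-wave rate that depend on $m_q$, through
order $\alpha_s^2$ relative to the singlet Born term. I take the energetic
partons at Born level to be gluons or Wilson lines, so that $q$ appears only in
loops, cut or uncut.

If the virtualities in a $q$ loop are much larger than $m_q^2$, the loop can
be expanded in $m_q^2$. The largest correction arises at the scale $mv$ and is
of relative order $\alpha_sm_q^2/(mv)^2\sim\alpha_s^3$.

A $q$ loop that is collinear to an energetic parton belongs to a jet factor,
which is insensitive to the separation of the pair. The jet is not observed,
and so its mass dependence cancels in the sum over cuts \cite{KLN}. This
cancellation, and the neglect of ultrasoft momenta in the hard kinematics, hold
up to powers of $m_q/m\sim\alpha_s^2$. The loop supplies at least one more
power of $\alpha_s$.

There remain the ultrasoft loops in $\sum_X|{\cal A}_X|^2$. A quark loop first
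appears there at order $g^4$, as a self-energy insertion in a single gluon
propagator. This uses both available powers of $\alpha_s$, and so the hard
amplitudes and wave functions are needed only at lowest order. There are three
cases.
\begin{enumerate}
\item Neither end of the gluon is at a dipole vertex. These terms cancel,
because $\overline T\{W^\dagger\}\,T\{W\}=1$.
\item Both ends are at dipole vertices, one on each side of the cut. Then all
Wilson lines can be set to 1. The result is the octet Born term times
$\langle{\cal O}({}^3S_1^{[8]})\rangle$, in agreement with Eq.~(\ref{fact}).
\item One end is at a dipole vertex. The other cannot be on $\Phi$, because
$f^{aab}=0$, and so it is on a lightlike line. This is an interference between
${\cal M}_1$ and ${\cal M}_8$.
\end{enumerate}
The same counting applies to the NRQCD matrix elements. The singlet matrix
element and the matrix elements of higher order in $v$ do not depend on $m_q$
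at this order. Hence the third case is the entire $m_q$-dependent difference
between the two sides of Eq.~(\ref{fact}).

\subsection{The field of a lightlike line}

After the sum over $X$, the interference contains
\begin{equation}
\langle0|\overline T\{W^\dagger\}\,T\{W\,g\bm E^a(t)\}|0\rangle
=-ig^2\sum_j{\bf T}_j^b\int_0^\infty ds\,\theta(t-s)\,
\langle0|[\bm E^a(t),\ell_j\cdot A^b(s\ell_j)]|0\rangle .
\label{kubo}
\end{equation}
The real and virtual contributions have combined into a retarded commutator.
Longitudinal terms in the gluon propagator do not contribute to $\bm E$, and so
Eq.~(\ref{kubo}) is the same in all covariant gauges.

I use the standard dispersive form of the propagator with one quark loop (see,
for example, Ref.~\cite{BBB}):
\begin{equation}
\frac1{k^2}\to\frac1{k^2}+\frac{\alpha_sT_F}{3\pi}
\int_{4m_q^2}^\infty\frac{d\lambda^2}{\lambda^2}\,
\frac{B(2m_q/\lambda)}{k^2-\lambda^2},\qquad
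B(\xi)=\Bigl(1+\frac{\xi^2}2\Bigr)\sqrt{1-\xi^2}.
\label{disp}
\end{equation}
The massless pole is multiplied by the coupling with $q$ decoupled. The same
representation holds for the cut propagator, where it includes real $q\bar q$
emission. I set $B=0$ for $\xi>1$. Since $B^2=1-3\xi^4/4-\xi^6/4$ for
$\xi\le1$, one has $0\le B\le1$.

It is thus enough to find the retarded field for a gluon of mass $\lambda$. One
line has the current $ig{\bf T}^a\ell^\mu/(\ell\cdot k+i0)$. From
$\bm E=-\bm\nabla A^0-\partial_t\bm A$, its field at the position of the pair
is
\begin{equation}
g\bm E^a(t)=-g^2{\bf T}^a\int\frac{d^4k}{(2\pi)^4}\,
\frac{e^{-ik^0t}}{\bm k^2+\lambda^2-(k^0+i0)^2}\;
\frac{k^0\hat{\bm\ell}-\bm k}{k^0-\hat{\bm\ell}\cdot\bm k+i0}.
\end{equation}
The part of $\bm k$ transverse to $\hat{\bm\ell}$ averages to zero. What is
left of the last factor equals $\hat{\bm\ell}$. The eikonal denominator
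cancels, as it does in Refs.~\cite{NQS2,transfer}, and there is no collinear or
rapidity divergence. Equation~(\ref{kubo}) is therefore equal to
$\bm V^af(t)$, where
\begin{equation}
\bm V^a=\sum_j{\bf T}_j^a\,\hat{\bm\ell}_j ,
\end{equation}
and $f$ is the superposition (\ref{disp}) of functions $f_\lambda$ with
transforms
\begin{equation}
\tilde f_\lambda(\Delta)\equiv\int dt\,e^{-i\Delta t}f_\lambda(t)
=-g^2\int\frac{d^3k}{(2\pi)^3}\frac1{\bm k^2+\lambda^2-(\Delta-i0)^2}
=\alpha_s\sqrt{\lambda^2-(\Delta-i0)^2}.
\label{ftilde}
\end{equation}
I have dropped a power divergence that is independent of $\Delta$ and
$\lambda$. For $P$-wave states it is removed in any regularization by the first
sum rule in Eq.~(\ref{sumrules}) below.

For $t>0$, $f_\lambda(t)=\alpha_s\lambda J_1(\lambda t)/t$. This vanishes at
$\lambda=0$: at lowest order, a lightlike charge produces no field inside the
light cone. With vacuum polarization it does. For a massless quark,
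Eq.~(\ref{disp}) gives
\begin{equation}
f(t)=\frac{2T_F\alpha_s^2}{3\pi t^2},
\label{wake}
\end{equation}
which is $1/t^2$ times the contribution of that quark to
$d\alpha_s/d\ln\mu$.

\subsection{The bound-state factor}

Take real $P$-wave functions $\psi_k=\sqrt{3/4\pi}\,R(r)\,\hat r^k$, and let
${\cal N}=\sqrt{3/4\pi}\,R'(0)$. Then
$\langle\psi_k|{\cal M}_1\rangle=i{\cal N}M_1^k$. The octet pair starts in the
state $|\bm r=0\rangle$, and so only the $S$-wave part of $r^i\psi_k$
contributes to Eq.~(\ref{amp}). That part is $\delta^{ik}u(r)$, where
$u=\sqrt{3/4\pi}\,rR/3={\cal N}r^2/3+O(r^3)$. I define a weight $\rho$ by
\begin{equation}
w(t)\equiv\langle u|e^{-i(h_8-E_H)t}|\bm r=0\rangle
=-\frac{2{\cal N}}m\int d\Delta\,\frac{\rho(\Delta)}{\Delta}\,e^{-i\Delta t}.
\label{w}
\end{equation}
Since $h_8$ is real and positive, $\rho$ is real and is supported at
$\Delta\ge|E_H|$. At the origin, $u=0$ and $(h_8-E_H)u=-2{\cal N}/m$. Hence
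\begin{equation}
\int d\Delta\,\frac{\rho(\Delta)}\Delta=0,\qquad
\int d\Delta\,\rho(\Delta)=1 .
\label{sumrules}
\end{equation}
Furthermore, $\rho$ is proportional to the matrix element of
$\delta(h_8-E_H-\Delta)$ between $(h_8-E_H)^2u$ and
$(h_8-E_H)^{-1}|\bm r=0\rangle$. Both functions fall exponentially and are no
more singular than $1/r$, and so both are square integrable. By the
Cauchy-Schwarz inequality, $\int d\Delta\,|\rho|<\infty$.

Only these properties are needed, but $\rho$ can be given explicitly. For the
lowest $P$-wave state, $u={\cal N}r^2e^{-\gamma r}/3$, with
$\gamma=mC_F\alpha_s/4$. Projection onto the Coulomb waves of $h_8$ gives
\begin{equation}
\rho\,d\Delta=\frac{p^2(p^2+\gamma^2)}{3\pi}\,
\frac{2\pi\eta}{e^{2\pi\eta}-1}\,
\frac{\partial^3}{\partial\gamma^3}
\biggl[\frac{e^{2\eta\arctan(p/\gamma)}}{p^2+\gamma^2}\biggr]dp ,
\end{equation}
where $\Delta=(p^2+\gamma^2)/m$, and $\eta=m\alpha_s/(4N_cp)$ is held fixed in
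the derivative. At $\eta=0$ this is
$(8/\pi)\gamma p^2(p^2-\gamma^2)(p^2+\gamma^2)^{-3}dp$, for which
Eq.~(\ref{sumrules}) is easily verified.

\subsection{The interference term}

Equations~(\ref{amp}), (\ref{kubo}), and (\ref{w}) give, for the orbital state
$\psi_k$ and with no sum on $k$,
\begin{equation}
\sum_X|{\cal A}_X|^2={\cal N}^2\biggl[M_1^{k\dagger}M_1^k
+\frac{4}{m\sqrt{2N_c}}\,{\rm Re}\bigl(I\,M_1^{k\dagger}V^{a,k}M_8^a\bigr)
\biggr]+\hbox{octet term},
\label{master}
\end{equation}
where
\begin{equation}
I=\frac{m}{2{\cal N}}\int dt\,f(t)\,w(t)
=-\int d\Delta\,\frac{\rho(\Delta)}\Delta\,\tilde f(\Delta).
\end{equation}
The dipole vertex does not act on spin. For a state of definite $J$, one
inserts the corresponding projector on the orbital and spin indices.

The massless pole in Eq.~(\ref{disp}) contributes $-i\alpha_s$ to $I$. Since
this is imaginary, the flavor scheme for the coupling does not affect
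${\rm Re}\,I$. In the quark-loop term, the first sum rule allows me to subtract
$\alpha_s\lambda$ from $\tilde f_\lambda$. The contribution of $q$ is then
\begin{equation}
{\rm Re}\,I=\frac{T_F\alpha_s^2}{3\pi}\int d\Delta\,\frac{\rho(\Delta)}\Delta
\int\frac{d\lambda^2}{\lambda^2}\,B(2m_q/\lambda)
\Bigl[\lambda-{\rm Re}\sqrt{\lambda^2-\Delta^2}\Bigr].
\end{equation}
Setting $\lambda=\nu\Delta$, I obtain
\begin{equation}
{\rm Re}\,I=\frac{T_F\alpha_s^2}{3}\,\phi_H(m_q),\qquad
\phi_H(m_q)=\int d\Delta\,\rho(\Delta)\,U(2m_q/\Delta),
\label{phi}
\end{equation}
with
\begin{equation}
U(\xi)=\frac2\pi\int_\xi^\infty d\nu\,B(\xi/\nu)
\Bigl[1-{\rm Re}\sqrt{1-1/\nu^2}\Bigr].
\end{equation}
The bracket is positive, and its integral from 0 to $\infty$ is $\pi/2$. Thus
$0\le U\le1$, $U(0)=1$, and $U(\infty)=0$. Because $\rho$ is absolutely
integrable, all of these integrals converge. Dominated convergence and the
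second sum rule give, for every $P$-wave state,
\begin{equation}
\phi_H(0)=1,\qquad \phi_H\to0\quad\hbox{as}\quad m_q/|E_H|\to\infty .
\label{limits}
\end{equation}

The massless value can be checked in position space. By the first sum rule,
$e^{-i\Delta t}$ in Eq.~(\ref{w}) can be replaced with $e^{-i\Delta t}-1$. Then
Eq.~(\ref{wake}) and $\int_0^\infty dt\,(1-\cos\Delta t)/t^2=\pi\Delta/2$ again
give ${\rm Re}\,I=T_F\alpha_s^2/3$. Each massless flavor contributes this
amount. The contribution comes from times of order $1/(mv^2)$, although at this
order its value does not reveal that scale.

One can now see why tests with free quarks miss the effect. For a free pair,
$\bm r=2\bm q\,t/m$, which amounts to $w(t)=2i{\cal N}t/m$ at all times. Since
$f(t)$ is real, ${\rm Re}\,I$ then vanishes.

\section{Some problematic cases for NRQCD factorization}

\subsection{Gluon fragmentation into $\bm{\chi_{QJ}}$}

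It remains to show that the coefficient of ${\rm Re}\,I$ is nonzero and has a
new kinematic dependence. The gluon fragmentation function contains an adjoint
Wilson line along a lightlike direction $\ell$ \cite{CS}. For $z<1$, the Born
process is $g^*(K)\to Q\overline Q(P)+g(k)$. There are thus two lightlike
lines, along $\ell$ and $k$.

Let the parent gluon have color $a$ and polarization $e$, and let the real
gluon have color $b$ and polarization $\epsilon$. I compute the Born amplitudes
in the gauge $\ell\cdot A=0$, in which $e\cdot K=e\cdot\ell=0$ and $e^2=-1$. In
the rest frame of the pair, I take $k=\omega(1,\hat{\bm k})$ with
$\hat{\bm k}$ along the 3 axis, and $\hat{\bm\ell}=(S,0,c)$, where
$S=\sin\theta$ and $c=\cos\theta$. I define
\begin{equation}
\bar z=1-z,\qquad y=\frac\omega m,\qquad x=\frac{z(1+c)}2 .
\end{equation}
Then $K^2=4m^2(1+y)$, and $z=\ell\cdot P/\ell\cdot K$ implies
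\begin{equation}
y=\frac{\bar z}{z-x},\qquad 1-c=\frac{2(z-x)}z,\qquad
S^2=\frac{4x(z-x)}{z^2},\qquad 0<x<z .
\label{kin}
\end{equation}
The condition $e\cdot K=0$ is solved by $e^0=yL/2$ and
$\bm e=\bm e_T+(1+y/2)L\hat{\bm k}$, with $\bm e_T\cdot\hat{\bm k}=0$. The other
two conditions give the polarizations
\begin{equation}
e_\parallel:\quad\bm e_T=(\tau,0,0),\quad\tau=1-2x,\quad L=zS;\qquad\qquad
e_\perp:\quad\bm e_T=(0,1,0),\quad L=0 .
\end{equation}

The diagrams with both gluons on the quark line give
$-g^2\bar u(\Gamma_1T^bT^a+\Gamma_2T^aT^b)v$, where
\begin{equation}
\Gamma_1=\frac{(2p_1\cdot\epsilon+\slashed\epsilon\slashed k)\,\slashed e}
{2p_1\cdot k},\qquad
\Gamma_2=-\frac{\slashed e\,(2p_2\cdot\epsilon-\slashed\epsilon\slashed k)}
{2p_2\cdot k},\qquad p_{1,2}=\frac P2\pm q .
\label{Gamma}
\end{equation}
Let $\bm s$ be the matrix element of $\bm\sigma$ between the Pauli spinors.
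Through first order in $\bm q$, the spin-triplet bilinears that are needed are
\begin{equation}
j^\mu\equiv\bar u\gamma^\mu v=(0,2m\bm s),\qquad
\tfrac12\bar u\gamma^0[\gamma^i,\gamma^j]v=2(s^iq^j-s^jq^i).
\end{equation}

The singlet amplitude is invariant under $\epsilon\to\epsilon+k$, and so I may
take $\epsilon^0=0$. Then
\begin{equation}
\Gamma_1+\Gamma_2=\frac1{2m\omega}\Bigl(\{\slashed\epsilon\slashed k,\slashed e\}
-4\,\bm q\cdot\bm\epsilon\;\slashed e
+\frac{\bm q\cdot\hat{\bm k}}m\,[\slashed\epsilon\slashed k,\slashed e]\Bigr)
+O(\bm q^2),
\end{equation}
which gives
\begin{align}
M_1^i&=-\frac{g^2\delta^{ab}}{\sqrt{N_c}\,my}\,\Sigma^{ij}s^j,\nonumber\\
\Sigma^{ij}&=(2+y)\,\epsilon^ie_T^j-y\,e_T^i\epsilon^j
+2(1+y)L\,\epsilon^i\hat k^j-y\,(\bm\epsilon\cdot\bm e_T)\,\hat k^i\hat k^j .
\label{M1}
\end{align}

For the octet amplitude I use the light-cone-gauge polarization
$\epsilon'=\epsilon-k\,(\ell\cdot\epsilon)/(\ell\cdot k)$. At $\bm q=0$, the
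spin-triplet part is proportional to $-g^2[T^b,T^a]$. Let
\begin{equation}
Y=(P\cdot\epsilon')(e\cdot j)+(k\cdot e)(\epsilon'\cdot j)
-(\epsilon'\cdot e)(k\cdot j),\qquad
Z=(\epsilon'\cdot e)\,\frac{\ell\cdot j}{\ell\cdot P}.
\end{equation}
The diagrams of Eq.~(\ref{Gamma}) contribute $Y/(P\cdot k)$, and the
three-gluon diagram contributes $(2Y+K^2Z)/P^2$. Their sum gives
\begin{equation}
M_8^d=-\frac{g^2}{\sqrt2}\,if^{bad}\,(1+y)\,\bm\Omega\cdot\bm s,\qquad
\bm\Omega\cdot\bm s=\frac Y{P\cdot k}+Z .
\label{M8}
\end{equation}
The components of $\Sigma$ and $\bm\Omega$ are listed in Table~\ref{tab}.

\begin{table}[h]
\caption{Nonzero components of the Born amplitudes. The second column gives
the axis along which $\bm\epsilon$ points.\label{tab}}
\begin{ruledtabular}
\begin{tabular}{ccll}
$e$&$\bm\epsilon$&singlet&octet\\ \hline
$\parallel$&1&$\Sigma^{11}=2\tau$, $\Sigma^{13}=2(1+y)zS$, $\Sigma^{33}=-y\tau$
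&$\Omega^1=S(1+z^2c/\bar z)$, $\Omega^3=c-1-z^2S^2/\bar z$\\
$\parallel$&2&$\Sigma^{21}=(2+y)\tau$, $\Sigma^{12}=-y\tau$,
$\Sigma^{23}=2(1+y)zS$&$\Omega^2=zS$\\
$\perp$&1&$\Sigma^{12}=2+y$, $\Sigma^{21}=-y$&$\Omega^2=-zS/\bar z$\\
$\perp$&2&$\Sigma^{22}=2$, $\Sigma^{33}=-y$&$\Omega^1=S$, $\Omega^3=c-1$
\end{tabular}
\end{ruledtabular}
\end{table}

The fragmentation function is
\begin{equation}
D(z)=\frac1{16\pi^2m}\int_{4m^2/z}^\infty\frac{dK^2}{(K^2)^2}\,
\overline{\sum}\,|{\cal A}_X|^2 .
\end{equation}
The bar denotes the average over the color and polarization of the parent, and
the factor $1/m$ converts the normalization of the pair to that of $H$. For a
normalized spin state, $\bm s$ is $\sqrt2$ times a unit vector. Let $\Pi_J$
project a tensor onto its trace, antisymmetric, and symmetric traceless parts
for $J=0,1,2$. The first term of Eq.~(\ref{master}) gives
\begin{equation}
d_1^J\langle{\cal O}({}^3P_J^{[1]})\rangle
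=\frac{\alpha_s^2{\cal N}^2}{4N_cm^5}\int_{\bar z/z}^\infty
\frac{dy}{y^2(1+y)^2}\sum_{e,\epsilon}|\Pi_J\Sigma|^2 .
\label{D1}
\end{equation}
From the table, the sums for $J=0,1,2$ are, respectively,
\begin{equation}
\tfrac13(2-y)^2(1+\tau^2),\qquad
2(1+y)^2(1+\tau^2+2z^2S^2),\qquad
\tfrac23\bigl[(1+y)^2+6\bigr](1+\tau^2)+4(1+y)^2z^2S^2 .
\end{equation}
These reproduce the integrands of Braaten and Yuan \cite{BY}, including the
normalization. The square of the octet amplitude diverges logarithmically at
large $y$, with a coefficient proportional to $(1-z+z^2)^2/(z\bar z)$. This is
the known term $P_{gg}(z)\ln\mu$ in $d_8$ \cite{BL}.

I turn to the interference. The two lightlike lines form a color singlet in
$M_1^i$, and so
$M_1^{i\dagger}\bm V^d=M_1^{i\dagger}\,{\bf T}_g^d\,\bm n$, where
\begin{equation}
\bm n=\hat{\bm k}-\hat{\bm\ell}=(-S,0,1-c).
\end{equation}
With $({\bf T}_g^d)_{b'b}=-if^{db'b}$, the color factor is
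$f^{dab}f^{bad}/(N_c^2-1)=-N_c$. This factor, $\Sigma$, and $\bm\Omega$ are all
real, and so ${\rm Im}\,I$ drops out. The second term of Eq.~(\ref{master})
gives
\begin{equation}
D_{\rm int}^J(z)=\frac{\alpha_s^2{\cal N}^2}{m^5}\,G_J(z)\,{\rm Re}\,I,\qquad
G_J=-\frac12\int_{\bar z/z}^\infty\frac{dy\;C_J}{y(1+y)}
=-\frac12\int_0^z\frac{dx\;C_J}{1-x},
\label{Dint}
\end{equation}
where $C_J=\sum_{e,\epsilon}(\Pi_J\Sigma)^{ij}n^i\Omega^j$. Table~\ref{tab} and
Eq.~(\ref{kin}) give
\begin{subequations}
\begin{align}
C_0&=\tfrac13\sum\Sigma^{ii}\,\bm n\cdot\bm\Omega
=-\frac4{3z\bar z}\,(3z-1-2x)\bigl[2\bar z+(3z-2)x-2zx^2\bigr],\\
C_1&=\tfrac12\sum\Sigma^{ij}(n^i\Omega^j-n^j\Omega^i)
=\frac{4x(1-x)}{z\bar z}\,(2-3z+4z^2-2zx),\\
C_0+C_1+C_2&=\sum\Sigma^{ij}n^i\Omega^j
=\frac4{z^2\bar z}\bigl[2z\bar z^2-(2-6z-z^2+z^3)x-2z(4-3z+z^2)x^2\bigr].
\end{align}
\end{subequations}
The integrals are finite and elementary:
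\begin{subequations}
\label{G}
\begin{align}
G_0&=-\frac{2(6-9z+9z^2-5z^3)}{9(1-z)}-2\ln(1-z),\\
G_1&=-\frac{z(6-9z+8z^2)}{3(1-z)},\\
G_2&=-\frac{36+24z-54z^2+9z^3+4z^4}{9z(1-z)}
-\frac{4(1+z-z^2)}{z^2}\ln(1-z).
\end{align}
\end{subequations}
Equations~(\ref{phi}) and (\ref{Dint}), together with the list in
Sec.~\ref{sec:regions}, establish Eq.~(\ref{main}).

By Eq.~(\ref{limits}), $D_{\rm int}^J$ changes by its full size as $m_q$
passes through the binding energy. It cannot, therefore, be part of a
short-distance coefficient.

Nor can it be absorbed by redefining the two matrix elements in
Eq.~(\ref{frag-fact}). That would require $G_J=a_1d_1^J+a_8d_8$, with
lowest-order coefficients and with $a_1$ and $a_8$ independent of $z$ and
$\mu$. Only $d_8$ depends on $\mu$, and so $a_8=0$. For $J=1$,
Eq.~(\ref{D1}) gives $d_1^1\propto z(3-3z+4z^2)/(1-z)$, and the ratio of the
interference to the singlet Born term is
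\begin{equation}
-N_c\,{\rm Re}\,I\;\frac{6-9z+8z^2}{3-3z+4z^2},
\end{equation}
which is not constant. For $J=0$ and $2$, Eq.~(\ref{D1}) vanishes as $z\to0$,
while $G_0\to-4/3$ and $G_2\to-2/3$. Thus Eq.~(\ref{frag-fact}) fails for each
$J$.

The failure appears in unpolarized rates, and it is not suppressed by any power
of the hard momentum. For example, in the decay of a very heavy colorless
scalar into two gluons, the normalized energy spectrum of the $\chi_{QJ}$
contains the term $2D_{\rm int}^J(z)$.

\subsection{Wilson-line dependence of the color-octet matrix element}

Equation~(\ref{master}) also applies to the $S$-wave matrix element of
Eq.~(\ref{octet-op}) itself. Consider the contribution in which one gluon, with
energy $mv^2\ll\omega\ll m$, crosses the cut. For ultrasoft exchanges, this
gluon is a second lightlike line. For a source of unit strength, the
amplitudes to emit it are
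\begin{equation}
M_1^i=-\frac{2g\,\delta^{ab}\,\epsilon^i}{\sqrt{2N_c}\,m\omega},\qquad
M_8^d=if^{bad}\,\frac{g\,\hat{\bm\ell}\cdot\bm\epsilon}{\omega(1-c)} .
\end{equation}
The first follows from the dipole term of Eq.~(\ref{amp}), with
$w(t)=2i{\cal N}t/m$ at short times. The second is the eikonal emission from
$\Phi_\ell$. They are also the $y\to0$ limits of Eqs.~(\ref{M1}) and
(\ref{M8}), divided by the amplitude $\sqrt2\,gm\,\bm e\cdot\bm s$ for
$g^*\to Q\overline Q$. This agreement checks the relative sign of the two Born
amplitudes.

Let ${\cal E}^{ij}$ be the matrix element for this source, averaged over its
color, as a density matrix in the orbital states of $H$. The polarization sum
in the interference leads to the angular average
\begin{equation}
\biggl\langle\frac{(\hat{\bm\ell}-c\,\hat{\bm k})^i\,
(\hat{\bm k}-\hat{\bm\ell})^j}{1-c}\biggr\rangle
=-\frac16\bigl(\delta^{ij}+3\hat\ell^i\hat\ell^j\bigr).
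\end{equation}
It is fixed by its trace, $-\langle1+c\rangle=-1$, and by its component along
$\hat{\bm\ell}$, $-\langle1-c^2\rangle=-2/3$. With the phase space
$\omega\,d\omega/(4\pi^2)$, the singlet and interference terms of
Eq.~(\ref{master}) give
\begin{equation}
\omega\frac{d{\cal E}^{ij}}{d\omega}=\frac{4\alpha_s{\cal N}^2}{3\pi N_cm^2}
\Bigl[\delta^{ij}-\frac{N_c}2\,{\rm Re}\,I\;
\bigl(\delta^{ij}+3\hat\ell^i\hat\ell^j\bigr)\Bigr].
\label{ell}
\end{equation}
The first term is the known one-loop evolution \cite{BBL}. The second term,
combined with a spin transverse to $\hat{\bm\ell}$, populates $J=0,1,2$ in the
ratios $2:15:19$. These agree with the limits
$(1-z)G_J\to-2/9,\,-15/9,\,-19/9$ of Eq.~(\ref{G}) as $z\to1$.

At order $\alpha_s^3$, the matrix element with ultraviolet cutoff $\Lambda$
thus contains a term proportional to
$\hat\ell^i\hat\ell^j\,\phi_H(m_q)\ln(\Lambda/mv^2)$. Nothing else can cancel
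it. Dependence on $m_q$ requires the two ultrasoft loops of a dressed gluon,
and the logarithm requires the third loop to be far above $mv^2$. The list in
Sec.~\ref{sec:regions} then applies, and its only other nonzero entry, with two
dipole vertices, is proportional to $\delta^{ij}$.

It follows that $\langle{\cal O}({}^3S_1^{[8]})\rangle$ for a polarized
$\chi_{Q1}$ or $\chi_{Q2}$ depends on the angle between $\hat{\bm\ell}$ and the
polarization axis. The independence of $\ell$ that was found for the two-loop
poles does not extend to bound-state matrix elements.

\subsection{$\bm S$-wave quarkonium}

For an $S$-wave state, such as the $J/\psi$ or the $\Upsilon$, the singlet
$S$-wave amplitude interferes with the octet $P$-wave amplitude. I define a
real weight $\rho_S$ by
\begin{equation}
\langle H|r^ie^{-i(h_8-E_H)t}q^j|\bm r=0\rangle
=i\delta^{ij}\psi_H(0)\int d\Delta\,\rho_S(\Delta)\,e^{-i\Delta t}.
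\end{equation}
It falls as $\Delta^{-3/2}$, and $[r^i,q^j]=i\delta^{ij}$ implies that
$\int d\Delta\,\rho_S=1$. Equation~(\ref{amp}) gives the interference
\begin{equation}
-\frac{2|\psi_H(0)|^2}{\sqrt{2N_c}}\,
{\rm Re}\bigl(I_S\,M_1^\dagger V^{a,i}M_8^{a,i}\bigr),\qquad
I_S=\int d\Delta\,\rho_S(\Delta)\,\tilde f(\Delta).
\label{Swave}
\end{equation}
From Eqs.~(\ref{disp}) and (\ref{ftilde}),
\begin{equation}
\delta\,{\rm Re}\,I_S=\frac{2T_F\alpha_s^2}{3\pi}\int d\Delta\,\rho_S(\Delta)
\int_\Delta^\infty d\lambda\,\bigl[B(2m_q/\lambda)-1\bigr]
\sqrt{1-\Delta^2/\lambda^2}.
\end{equation}
For $m_q\sim mv^2$, this term is suppressed by $v^2$ relative to the singlet
rate, apart from couplings. The usual octet terms are suppressed by $v^4$.
Since $\int_0^\infty d\lambda\,(B-1)=-3\pi m_q/4$, one finds
$\delta\,{\rm Re}\,I_S\to-T_F\alpha_s^2m_q/2$ for $mv^2\ll m_q\ll mv$. The
interference is then linear in the infrared scale.

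Its coefficient does not vanish in general. In $g\to\eta_Q+g$, the spin-singlet
part of $\Gamma_1-\Gamma_2$ is $\bm q\cdot\hat{\bm k}/m$ times that of
$\Gamma_1+\Gamma_2$. Equation~(\ref{Swave}) is then the Born term multiplied by
$N_c(1-\cos\theta)\,{\rm Re}\,I_S/m$. For $S$-wave states, however, recoil
corrections enter at the same order in $v$, and I have not calculated them.
Equation~(\ref{Swave}) is only one of the contributions at that order.

\section{Summary}

The NRQCD factorization formula for inclusive production does not hold in
general. Through vacuum polarization, energetic light partons leave a
chromoelectric field at the position of the heavy pair. That field converts an
octet pair into a singlet while the pair is binding, and the resulting
amplitude interferes with direct singlet production. In gluon fragmentation
into a Coulombic $\chi_{QJ}$, the interference is of relative order
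$\alpha_s^2$ and is not suppressed by the velocity expansion or by powers of
$1/p_T$. Its dependence on a light-quark mass shows that it is a long-distance
effect, and its dependence on $z$ shows that the standard matrix elements
cannot absorb it. The same mechanism makes the polarized color-octet matrix
element depend on the direction of its Wilson line.

At the order considered, the missing mass dependence is supplied by one new
term. According to Eq.~(\ref{master}), it is the product of a calculable
color-correlated Born term and a process-independent quantity ${\cal N}^2I$. I
have not shown that this form persists at higher orders, where several
lightlike lines can act together. I have also not calculated the purely gluonic
part of $I$ at order $\alpha_s^2$, which is independent of $m_q$ and so does
not affect the counterexample. The narrower question of whether the
coefficients obtained by matching with free quarks are infrared finite to all
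orders remains open.

For charmonium and bottomonium, $mv^2$ is not large compared with
$\Lambda_{\rm QCD}$, and the present calculation does not determine the size of
the interference. Because the term depends on the colors and directions of the
accompanying partons, a fit that omits it can yield matrix elements that vary
from process to process. It would be useful to calculate its coefficient for
$J/\psi$ polarization and photoproduction, two of the difficult cases that were
identified in Ref.~\cite{Bodwin}.

\end{document}
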